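# Typical flat surfaces of infinite type have Lebesgue spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce length and twist coordinates for infinite interval exchange transformations. For each sequence of lengths, the twists range over a compact torus which contains every exchange with those lengths, whatever its permutation. We prove that if the lengths decay gradually, for instance like a power, then almost every exchange in this torus has countable Lebesgue spectrum. Consequently the typical flat surface obtained from such a gluing is mixing in almost every direction, unless its heights are commensurable. For power decay these flows have zero entropy. For some rapidly decaying lengths, almost every exchange is rigid instead.

## 1. Introduction

In this paper we put a probability measure on infinite interval exchanges and determine the spectrum of almost every one, and of the flat surfaces they define. Lindsey and Treviño [LT] showed that flat surfaces of finite area model every aperiodic ergodic flow of finite entropy. They asked for a moduli space containing the surfaces of both finite and infinite type, and about the dynamics in directions other than the horizontal and the vertical.

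Once nearly every behavior is known to be possible, one wants to know which is typical. In finite type the answer is classical. Almost every translation flow is uniquely ergodic [Ma, Ve1], almost every one in genus at least two is weakly mixing [AF], and none is mixing [Ka]. In infinite type we find a very different answer.

### 1.1. Statement of results

Let $\lambda=(\lambda_n)_{n\ge0}$ be positive numbers with sum $1$, and put
$$r_n=\sum_{k\ge n}\lambda_k,\qquad \varepsilon_n=\lambda_n/r_n .$$
Take two circles of length $1$. Choose an arc of length $\lambda_0$ on each, and glue the two arcs by a translation. Close up what remains into two circles of length $r_1$, choose an arc of length $\lambda_1$ on each, and continue. The positions of the arcs form a point
$$\omega=(\theta,\theta')\in\mathcal T_\lambda=\prod_{n\ge0}(\mathbb R/r_n\mathbb Z)^2 ,$$
and the gluings form an interval exchange $E_\omega$ of $[0,1)$ (see §4). "Almost every $\omega$" refers to Haar measure on $\mathcal T_\lambda$.

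These coordinates have two properties. Every interval exchange with lengths $\lambda$ is some $E_\omega$ (Proposition 4.1). On the finite truncations, Lebesgue measure in the coordinates is the usual Lebesgue measure on finite interval exchanges (Proposition 4.2).

We call $\lambda$ **gradual** if
$$\sum_n\ \sup_{k\ge n}\varepsilon_k^2<\infty .$$
Examples are $\lambda_n\asymp n^{-b}$ for $b>1$ and $\lambda_n\asymp\exp(-n^\gamma)$ for $0<\gamma<1/2$. Every interval exchange has gradual lengths once its intervals are suitably subdivided.

**Theorem 1.1.** *If $\lambda$ is gradual, then for almost every $\omega$ the exchange $E_\omega$ has countable Lebesgue spectrum. In particular it is ergodic and mixing. If $\liminf r_n\log n=0$, its entropy is zero.*

The same holds for flat surfaces.

**Theorem 1.2.** *Let $\lambda$ be gradual.*

1. *Take finitely many rectangles of total width $1$ whose heights are not all commensurable. As in [LT], glue their tops to their bottoms by $E_\omega$, and their vertical sides by any interval exchange. For almost every $\omega$, the vertical flow has countable Lebesgue spectrum.*
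2. *Let $M$ be a compact connected flat surface on which the periods of $dy$ are not all commensurable. Cut $M$ along a horizontal slit of length $1$, and reglue by $E_\omega$. For almost every $\omega$, the flow on the new surface has countable Lebesgue spectrum in almost every direction.*

*If $\liminf r_n\log n=0$, these flows have zero entropy.*

The incommensurability hypotheses are necessary, since otherwise the height gives a circle factor. Some hypothesis on $\lambda$ is necessary as well.

**Theorem 1.3.** *There are sequences $\lambda$ for which almost every $E_\omega$ is rigid. Such an exchange has singular spectrum and is not mixing.*

The proof of Theorems 1.1 and 1.2 treats the $n$-th gluing as a step of cutting and stacking, and follows the effect of that step on approximate spectral densities. To first order in $\varepsilon_n$, the mean effect is an interference term which dies out once the phases of the towers are spread out. The variance and all remaining errors have order $\varepsilon_n^2$. The densities therefore converge in $L^1$.

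### 1.2. Related work

Arnoux, Ornstein and Weiss [AOW] proved that every aperiodic automorphism of a Lebesgue probability space is isomorphic to an infinite interval exchange. The *existence* of translation flows with Lebesgue spectrum follows from the realization theorem of [LT]. Gordillo [Go] gives explicit mixing vertical flows built on staircase transformations, as conjectured in [LT]. Ergodicity criteria for individual surfaces appear in [Tr, LT], and [DHV] is a general reference.

Earlier genericity theorems in infinite type are mostly in the sense of Baire. Málaga Sabogal and Troubetzkoy [MT] treat surfaces of infinite area. Fougeron and Schmidhuber [FS] prove that unique ergodicity is residual among tail-reversing exchanges, and point out that the Masur–Veech theorem had no counterpart in infinite type. Theorem 1.1 is a counterpart in which the permutation varies with the twists.

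Random cutting and stacking goes back to Ornstein's mixing rank-one maps [Or], whose spectrum is almost surely singular by Bourgain [Bo]. Our approximate densities are generalized Riesz products as in [Bo], and their recursion is a form of the spectral cocycle of [BS]. De la Rue [dlR] obtained Lebesgue spectral type by repeatedly inducing on carefully chosen sets. The square-summability condition parallels the one for decaying random potentials in [KLS]. Lemma 4.3 adapts Keane's argument on connections [Ke].

### 1.3. Questions

The results leave the following open.

- Where is the transition between Theorems 1.1 and 1.3? We do not claim that our condition is sharp, and it does not cover $\lambda_n=2^{-n-1}$.
- Which fixed infinite permutations give mixing exchanges when the lengths are random?
- For which $\lambda$ is the typical exchange uniquely ergodic?

### 1.4. Organization

Section 2 is an example. Section 3 reduces the geometry to special flows, and §4 sets up the coordinates. In §5 we translate one gluing into an operation on towers and prove the basic estimate. Section 6 proves ergodicity and the spreading of phases. In §7 we state a general theorem, derive the results above, and then prove it.

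## 2. Example: shuffles and the dyadic odometer

Put $N$ cards in a row. Rotate all of them cyclically, then the first $N-1$, then the first $N-2$, and so on. Each permutation arises from exactly one choice of rotations, so independent uniform rotations produce the uniform measure on permutations. Haar measure on $\mathcal T_\lambda$ is the continuous version of this shuffle, applied to both sides of the gluing.

The dyadic odometer, which defines Chamanara's surface, translates $[1-2^{-n},1-2^{-n-1})$ onto $[2^{-n-1},2^{-n})$. It is obtained by turning $[0,1)$ through half its length, then $[0,1/2)$, then $[0,1/4)$, and so on. Its coordinates are $\lambda_n=2^{-n-1}$, $\theta_n=r_n/2$ and $\theta_n'=0$.

Now cut its $n$-th interval into $(n+1)^2$ equal pieces. Each of these has $\varepsilon\le(n+1)^{-2}$, so the new lengths are gradual. The odometer, which has pure point spectrum, is a point of the corresponding torus. By Theorem 1.1, almost every point of the same torus has zero entropy and countable Lebesgue spectrum.

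## 3. Flat surfaces

An *interval exchange* is a map of $[0,1)$ which translates countably many disjoint open intervals of total length $1$ onto disjoint intervals. It is *finite* if finitely many intervals suffice. We ignore null sets. The first return map of a finite exchange to a finite union of intervals is again a finite exchange, and the return time is a step function.

Throughout, we fix the following data:

- a partition of $[0,1)$ into intervals $X_1,\dots,X_p$;
- a finite exchange $S$ which translates each $X_i$;
- a roof $\tau$ equal to a constant $h_i>0$ on $X_i$.

We study $T=E_\omega\circ S$ and the special flow $\varphi_t$ over $T$ on
$$Y=\{(x,t):x\in[0,1),\ 0\le t<\tau(x)\},$$
with the measure $dx\,dt$. Put
$$Z=\{s\in\mathbb R: sh_i\in\mathbb Z\text{ for all }i\}.$$
For $s\in Z$, the function $u_s(x,t)=e^{2\pi ist}$ is an eigenfunction for every $\omega$.

The spectral measure $\sigma_f$ of $f\in L^2(Y)$ is defined by $\langle f\circ\varphi_t,f\rangle=\int e^{2\pi ist}\,d\sigma_f(s)$. An invariant subspace has *countable Lebesgue spectrum* if its spectral type is Lebesgue and its multiplicity is infinite almost everywhere. When no subspace is named, we mean the functions of mean zero.

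The vertical flow in Theorem 1.2(1) has this form, with $S=\mathrm{id}$ and $h_i$ the heights of the rectangles.

In Theorem 1.2(2), we glue the open intervals on which $E_\omega$ is a translation and discard the rest of the slit. This gives a connected flat surface of finite area. For all but countably many directions $\beta\in(0,\pi)$, the flow on $M$ has no saddle connections or closed leaves, and is therefore minimal [Ke]. Its first return to the slit is then a finite exchange $S$ with a step function $\tau$ as return time. The flow on the reglued surface is the special flow over $E_\omega S$ under $\tau$.

**Lemma 3.1.** *For such a direction, if the periods of $dy$ on $M$ are not all commensurable, then $Z=\{0\}$.*

*Proof.* Let $0\ne s\in Z$, and view $u_s$ as a function on $M$. The surface is a union of finitely many parallelograms, on each of which $d\log u_s=2\pi is\,dy/\sin\beta$. The function is continuous across the slit.

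The ratio of the two one-sided limits of $u_s$ across a leaf is constant along that leaf. It equals $1$ off the sides of the parallelograms, which have finite total length, while every leaf has infinite length. So $u_s$ is smooth away from the cone points. Hence every period of $dy$ lies in $(\sin\beta/s)\mathbb Z$. ∎

## 4. Twist coordinates

Let $J_n=[0,r_n)$ and $K_n=[r_{n+1},r_n)$. Let $R_n$ rotate the circle $J_n$ by $\theta_n$ and fix $[r_n,1)$. Put $\Phi_n=R_{n-1}\cdots R_0$.

A point which lands in $K_n$ under $R_n$ is never moved again. The points still in play after $n$ steps form the set $\Phi_n^{-1}J_n$, of measure $r_n$. So $\Phi=\lim\Phi_n$ exists almost everywhere and is an interval exchange. Define $R_n',\Phi_n',\Phi'$ in the same way from $\theta'$, and set
$$E_\omega=(\Phi')^{-1}\Phi,\qquad E_n=(\Phi'_n)^{-1}\Phi_n,\qquad T_n=E_nS,\qquad \Omega_n=(\Phi_n')^{-1}J_n .$$
The maps $T$ and $T_n$ agree off $T_n^{-1}\Omega_n$, and both send that set onto $\Omega_n$.

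**Proposition 4.1.** *Every interval exchange with lengths $\lambda$ equals $E_\omega$ for some $\omega\in\mathcal T_\lambda$. The intervals of any exchange can be subdivided so that their lengths are gradual.*

*Proof.* Let $I_n$ be the intervals of the exchange. Suppose that $\Phi_n$ translates $I_k$ onto $K_k$ for $k<n$, and translates each later interval into $J_n$. Choose $\theta_n$ so that $R_n$ carries $\Phi_nI_n$ onto $K_n$. The later intervals go to arcs disjoint from $K_n$, so they are translated into $J_{n+1}$. By induction, $\Phi$ translates every $I_n$ onto $K_n$. Choose $\theta'$ in the same way for the image intervals.

To subdivide, list the intervals. At step $n$, cut a piece of length $r_n/(n+2)$ from the first unfinished interval, or take all of it if it is shorter. Then $\varepsilon_n\le1/(n+2)$. If some interval is never finished, then $r_n\to0$, so that interval is the last one and is exhausted in the limit. ∎

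By [AOW], the gradual tori therefore contain a model of every aperiodic automorphism.

**Proposition 4.2.** *Allow the total length to vary, and regard $E_{n+1}$ as a function of the $3n+2$ parameters $\lambda_k,\theta_k,\theta_k'$ $(k<n)$, $r_n$ and $\theta_n-\theta_n'$. Up to a null set, the parameter domain splits into finitely many cones. On each of them $E_{n+1}$ exchanges $3n+2$ intervals with a fixed permutation, and their lengths are a linear function of the parameters with determinant $\pm1$.*

*Proof.* The rotation $R_n'^{-1}R_n$ exchanges two intervals of $J_n$ and has two parameters. We pass from $J_{k+1}$ to $J_k$ in three operations: adjoin the fixed interval $K_k$, precompose with $R_k$, and postcompose with $R_k'^{-1}$.

The first operation adds one interval, whose length is the new parameter $\lambda_k$. Each of the other two cuts one interval in two. The position of the cut within that interval is, up to sign, the new angle plus an integer combination of the old lengths. So each operation adds one interval and one parameter by a piecewise unimodular change of variables. ∎

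Let $\mathbb T$ be the unit circle in $\mathbb C$. For $\chi\in\mathbb T^p$, let $c_\chi$ be the function equal to $\chi_i$ on $X_i$.

**Lemma 4.3.** *For any $\lambda$ and almost every $\omega$, the following holds for all $n\ge1$ and all $\chi\in\mathbb T^p$. Every step function $w$ with $w=c_\chi\cdot(w\circ T_n)$ is constant.*

*Proof.* Write $T_n=QR_0S$, where $Q$ does not depend on $\theta_0$. Then $\tilde w=w\circ Q$ satisfies $\tilde w=(c_\chi\circ Q)\cdot(\tilde w\circ\tilde T)$, where $\tilde T=SQ+\theta_0$ on the circle $\mathbb R/\mathbb Z$.

Choose a finite set $P$ off which $SQ$ is locally a rotation and every $c_\chi\circ Q$ is locally constant. Let $P'$ be the set of endpoints of the $SQ$-images of the complementary arcs. Let $\Lambda$ be the countable group generated by $P$, $P'$ and the rotation amounts of $SQ$. For all but countably many $\theta_0$, no positive multiple of $\theta_0$ lies in $\Lambda$. Assume this. Since $j$ steps of $\tilde T$ move a point by an element of $j\theta_0+\Lambda$, there are no periodic orbits.

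A jump of $\tilde w$ propagates forward under $\tilde T$ unless it lies in $P$, and backward unless it lies in $P'+\theta_0$. There are finitely many jumps, so any jump lies on an orbit segment from $P'+\theta_0$ to $P$. This gives $(j+1)\theta_0\in\Lambda$ for some $j\ge0$, a contradiction. ∎

## 5. The dictionary

### 5.1. Towers

Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\theta_k,\theta_k'$ for $k<n$. We identify $\Omega_n$ with the circle $J_n$ by $\Phi_n'$. The towers of $T$ over $\Omega_n$ are those of $T_n$, so they are $\mathcal F_n$-measurable.

For $y\in J_n$, let $e_n^\chi(y)$ be the product of $c_\chi$ along the orbit of $y$ up to, but not including, its first return. Put
$$D_n(\chi)=\frac1{r_n}\int_{J_n}(1-e_n^\chi),\qquad d_n(\chi)=\operatorname{Re}D_n(\chi)=\frac{\|1-e^\chi_n\|_2^2}{2r_n}.$$
Lemma 4.3 has two consequences, valid almost surely for all $n$.

**(T1)** *The towers over $\Omega_n$ fill the space.* Their union is a $T_n$-invariant finite union of intervals, so the lemma applies to its indicator with $\chi=1$.

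**(T2)** *If $\chi\neq1$, then $d_n(\chi)>0$.* Suppose that $e_n^\chi\equiv1$. Let $w(x)$ be the product of $c_\chi$ along the orbit of $x$ before its next entry into $\Omega_n$. Then $w=1$ on $\Omega_n$ and $w=c_\chi\cdot(w\circ T_n)$. The lemma gives $w\equiv1$, so $\chi=1$.

Let $S_n:J_n\to J_n$ be the first return map of $T_n$. In the same coordinate, the first return map of $T_{n+1}$ to $\Omega_n$ is $S_n+\theta_n-\theta_n'$, and $\Omega_{n+1}$ is the complement of the arc $K_n-\theta_n'$. The angles $\theta_n-\theta_n'$ and $\theta'_n$ are uniform, independent of each other, and independent of $\mathcal F_n$. So, given $\mathcal F_n$, the next stage is described by the following model.

### 5.2. Renormalization

Let $J$ be a circle of length $r$, let $S_*$ be a measure-preserving bijection of $J$, and let $0<\varepsilon\le1/2$. Take $a,\kappa\in J$ independent and uniform, and put
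$$G=S_*+a,\qquad W=[\kappa,\kappa+\varepsilon r),\qquad J'=J\setminus W .$$
The *column* of $y\in J'$ is $y,Gy,\dots,G^{N-1}y$, where $N$ is its first return time to $J'$. Given $e:J\to\mathbb T$ and $F\in L^2(J)$, define on $J'$
$$e'(y)=\prod_{j<N}e(G^jy),\qquad F'(y)=\sum_{j<N}\Big(\prod_{i<j}e(G^iy)\Big)F(G^jy).$$
The map $F\mapsto F'$ is linear and contracts $L^1$. By telescoping, $(1-e)'=1-e'$.

Call a column *short* if $N\le2$. Let $F^-$ equal $F'$ on the bases of short columns and $0$ elsewhere. Let $L\subset J$ be the set of points lying in no short column. Set
$$\rho=\|F\|_2^2,\quad A=\int F,\quad B=\int\bar eF,\quad\alpha=\frac{|A|^2+|B|^2}{r},\quad D=\frac1r\int(1-e).$$
Primes denote the same quantities for $(J',e',F')$. Note that $2|A||B|/r\le\alpha\le2\rho$.

**Lemma 5.1.**

1. *For every $y$, $\mathbb P(y\in L)\le3\varepsilon^2$.*
2. *The variable $X=\|F^-\|_2^2-\rho$ satisfies $\rho'\ge\rho+X\ge0$ and*
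$$\Big|\mathbb EX-\frac{2\varepsilon}{r}\operatorname{Re}(A\bar B)\Big|\le9\varepsilon^2\rho,\qquad\mathbb EX^2\le64\varepsilon^2\rho^2 .$$
3. *$|A'-A|\le2\int_W|F|$, and $|\mathbb E(A'-A)+\varepsilon DA|\le2\varepsilon^2\|F\|_1$.*
4. *If $\operatorname{Re}D\ge3/4$, then $\mathbb E\alpha'\le(1-\varepsilon/2)\alpha+32\varepsilon^2\rho$.*

*Proof.* (1) A point $y$ is in $L$ exactly when two consecutive points among $G^{-1}y,\,y,\,Gy,\,G^2y$ lie in $W$. The three consecutive differences are
$$y-S_*^{-1}(y-a),\qquad S_*y-y+a,\qquad S_*(S_*y+a)-S_*y .$$
Each is uniformly distributed and independent of $\kappa$. So each of the three pairs lies in $W$ with probability exactly $\varepsilon^2$.

(2) Expanding $|F'|^2$ on short columns gives $X=2\operatorname{Re}\Gamma-\Xi$, where
$$\Gamma=\int_{G^{-1}W}\bar F\,e\,(F\circ G),\qquad \Xi=\int_L|F|^2+2\operatorname{Re}\int_{L\cap G^{-1}W}\bar F\,e\,(F\circ G).$$
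If $y\in L$ and $Gy\in W$, then $Gy\in L$. Hence $|\Xi|\le3\int_L|F|^2\le3\rho$. By (1), $\mathbb E|\Xi|\le9\varepsilon^2\rho$ and $\mathbb E\Xi^2\le27\varepsilon^2\rho^2$.

Since $Gy$ is uniform and independent of $\kappa$, we have $\mathbb E\Gamma=\varepsilon A\bar B/r$. Also
$$|\Gamma|^2\le\int_{S_*^{-1}(W-a)}|F|^2\cdot\int_W|F|^2 .$$
The arcs $W-a$ and $W$ are independent and uniformly placed, so $\mathbb E|\Gamma|^2\le\varepsilon^2\rho^2$. Thus $\mathbb EX^2\le(8+54)\varepsilon^2\rho^2$.

(3) We have $A'=\int_J\pi F$, where $\pi(y)$ is the product of $e$ over the points preceding $y$ in its column, and $\pi(y)=0$ if $y$ is in no column. Now $\pi=1$ off $W$, which gives the first bound.

If $y\in W$ and $G^{-1}y\notin W$, then $\pi(y)=e(G^{-1}y)$. So $A'-A$ differs from $\int_W(e\circ G^{-1}-1)F$ by at most $2\int_{W\cap GW}|F|$. The first of these integrals has expectation $-\varepsilon DA$, because $G^{-1}y$ is uniform and independent of $\kappa$. The error has expectation $2\varepsilon^2\|F\|_1$.

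(4) By (3) and Cauchy–Schwarz, $\mathbb E|A'-A|^2\le4\varepsilon^2r\rho$. Also $|A|\,\|F\|_1\le r\rho$. Therefore
$$\mathbb E|A'|^2\le(1-2\varepsilon\operatorname{Re}D)|A|^2+8\varepsilon^2r\rho .$$

Similarly $B'=\int_J\pi^*\bar eF$, where $\pi^*(y)$ is the product of $\bar e$ over the points following $y$ in its column, and $0$ if there is no column. For almost every $y$, it equals $1$ if $Gy\notin W$, and equals $\bar e(Gy)$ if $Gy\in W$ and $G^2y\notin W$. The argument for (3) now gives
$$|B'-B|\le2\int_{G^{-1}W}|F|,\qquad|\mathbb E(B'-B)+\varepsilon\bar DB|\le2\varepsilon^2\|F\|_1 .$$
So $B$ obeys the same second moment bound as $A$. Add the two bounds, divide by $(1-\varepsilon)r$, and use $1-3\varepsilon/2\le(1-\varepsilon)(1-\varepsilon/2)$. ∎

### 5.3. Spectral densities

For $y\in J_n$, let $\tau_n(y)$ be the first return time of the flow to $\Omega_n\times\{0\}$. For $f\in L^2(Y)$, put
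$$F_n(y,s)=\int_0^{\tau_n(y)}e^{-2\pi ist}f(\varphi_ty)\,dt,\qquad\rho_n(s)=\int_{J_n}|F_n(y,s)|^2\,dy .$$
Let $\chi(s)=(e^{-2\pi ish_i})_i$. Then $e_n^{\chi(s)}=e^{-2\pi is\tau_n}$, and $F_{n+1}(\cdot,s)=F_n(\cdot,s)'$ with respect to this phase. Write $\alpha_n(s)$ for the corresponding quantity $\alpha$.

**Lemma 5.2.** *Almost surely, for every $f$, we have $\int\rho_n\,ds=\|f\|^2$ for all $n$, and $\rho_n\,ds\to\sigma_f$ weakly.*

*Proof.* The first claim is Plancherel's theorem together with (T1). Next, $\int e^{2\pi ist}\rho_n(s)\,ds$ is the integral of $(f\circ\varphi_t)\bar f$ over the points whose orbit does not cross $\Omega_n\times\{0\}$ between times $0$ and $t$. The omitted set has measure at most $|t|r_n$, which tends to $0$. Lévy's continuity theorem finishes the proof. ∎

| Coordinates | Dynamics |
|---|---|
| $r_n$ | Total width of the towers at stage $n$ |
| $\theta_n,\theta_n'$ | Which towers are stacked on which |
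| $\varepsilon_n$ | Proportion of the width that is stacked |
| $d_n$ | Spread of the phases of the towers |
| $\rho_n$ | Approximate spectral density |
| $\alpha_n$ | Size of the mean interference between towers |

*Table 1. A dictionary.*

## 6. Ergodicity

In this section and in §7.3, $\lambda$ is gradual. We consider only indices so large that $\varepsilon_k\le1/2$ from then on. Put
$$\delta_n=\sum_{k\ge n}\varepsilon_k^2,\qquad t_n=\sum_{k<n}\varepsilon_k .$$
Then $\delta_n\to0$. Since $r_n=\prod_{k<n}(1-\varepsilon_k)\to0$, we also have $t_n\to\infty$ and $1/r_n\le Ce^{2t_n}$.

### 6.1. Invariant sets

**Proposition 6.1.** *Almost surely, $T$ is ergodic.*

*Proof.* Let $f$ be bounded on $[0,1)$, with $\int f=0$ and $\|f\|_1\le1$. Let $H_n(y)$ be the sum of $f$ along the orbit of $y\in J_n$ before its first return. Then $H_{n+1}=H_n'$ with $e\equiv1$, and $\int H_n=0$ by (T1). Every invariant set $U$ satisfies $|\int_Uf|\le\|H_n\|_1$, and $\|H_n\|_1$ is non-increasing. It suffices to prove $\mathbb E\|H_n\|_1\to0$, and to apply this to a countable dense family of $f$.

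Fix $n$, and take all expectations conditionally on $\mathcal F_n$. Define $\tilde H_n=H_n$ and $\tilde H_{k+1}=\tilde H_k^{\,-}$. Then $\|\tilde H_k\|_1\le1$, and $\|\tilde H_k'-\tilde H_k^{\,-}\|_1\le\int_L|\tilde H_k|$. By Lemma 5.1(1),
$$\mathbb E\|H_k-\tilde H_k\|_1\le3\delta_n\qquad(k\ge n).$$
Since $\int H_k=0$, this gives $\mathbb E|\int\tilde H_k|^2\le3\delta_n$. Lemma 5.1(2) then yields
$$\mathbb E\|\tilde H_{k+1}\|_2^2\le(1+9\varepsilon_k^2)\,\mathbb E\|\tilde H_k\|_2^2+6\delta_n\varepsilon_k/r_k .$$
As $\varepsilon_k/r_k\le1/r_{k+1}-1/r_k$, we obtain
$$\mathbb E\|\tilde H_m\|_1^2\le r_m\,\mathbb E\|\tilde H_m\|_2^2\le e^{9\delta_n}\big(r_m\|H_n\|_2^2+6\delta_n\big).$$
The function $H_n$ is bounded. Hence
$$\limsup_m\mathbb E\|H_m\|_1\le3\delta_n+(6\delta_ne^{9\delta_n})^{1/2}.$$
Take expectations, using $\|H_m\|_1\le1$, and let $n\to\infty$. ∎

### 6.2. Spreading of phases

Lemma 5.1(4) requires $d_n\ge3/4$. We need this for all frequencies at once, including exceptional ones that depend on $\omega$.

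**Proposition 6.2.** *Almost surely, for every compact $\mathcal K\subset\mathbb T^p\setminus\{1\}$, we have $d_n\ge3/4$ on $\mathcal K$ for all large $n$.*

*Proof.* **Step 1: a uniform logistic equation.** Apply Lemma 5.1(3) to $F=1-e_k^\chi$, for which $A=r_kD_k$ and $|F|\le2$. Using $|D_k|\le2$ and $|1-D_k|\le1$, we get
$$|D_{k+1}-D_k|\le12\varepsilon_k,\qquad\big|\mathbb E(D_{k+1}-D_k\mid\mathcal F_k)-\varepsilon_k(D_k-D_k^2)\big|\le12\varepsilon_k^2 .$$
Put $\zeta_k=d_{k+1}-d_k-\varepsilon_k\operatorname{Re}(D_k-D_k^2)$ and $\eta=1/100$. We claim that almost surely there is $n_1$ such that
$$\Big|\sum_{n\le k<m}\zeta_k(\chi)\Big|\le\eta\,(1+t_m-t_n)\qquad\text{for all }\chi\text{ and all }m>n\ge n_1. \tag{6.1}$$

Consider the blocks $\mathcal I_j=\{k:j\le t_k<j+1\}$, and let $v_j=\sum_{k\in\mathcal I_j}\varepsilon_k^2$. Put $\bar\varepsilon_k=\sup_{i\ge k}\varepsilon_i$. If $b$ is the first index of $\mathcal I_j$, then
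$$jv_j\le2\bar\varepsilon_b\sum_{k<b}\bar\varepsilon_k .$$
The right side tends to $0$, because $\bar\varepsilon$ is non-increasing and square-summable. So $v_j=o(1/j)$.

For fixed $\chi$, the variables $\zeta_k-\mathbb E(\zeta_k\mid\mathcal F_k)$ are martingale differences bounded by $28\varepsilon_k$. The conditional means sum to at most $12v_j$ in modulus over the block. By Azuma's maximal inequality, for large $j$, the probability that the sum of $\zeta_k$ over some subinterval of $\mathcal I_j$ exceeds $\eta/4$ in modulus is at most $2e^{-c/v_j}$. Here $c>0$ is absolute.

The return time of $T$ to $\Omega_k$ has integral at most $1$, so $D_k$ is $1/r_k$-Lipschitz in $\chi$ for the maximum metric. For $[n,m)\subset\mathcal I_j$, the sum
$$\sum_{n\le k<m}\zeta_k=d_m-d_n-\sum_{n\le k<m}\varepsilon_k\operatorname{Re}(D_k-D_k^2)$$
is therefore Lipschitz with constant $8/r_m=O(e^{2j})$. Take a sufficiently fine net of $O(e^{2pj})$ points in $\mathbb T^p$. Since $\sum_je^{2pj-c/v_j}<\infty$, the Borel–Cantelli lemma bounds all these sums by $\eta/2$, for all $\chi$ and all large $j$. An interval $[n,m)$ meets at most $t_m-t_n+2$ blocks, and (6.1) follows.

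**Step 2: the exceptional characters form a group.** Enlarge $n_1$ so that $12\varepsilon_k\le\eta$ for $k\ge n_1$. We have $\operatorname{Re}(D-D^2)\ge d(1-d)$ for $d=\operatorname{Re}D$, and this exceeds $4\eta$ on $[1/20,9/10]$. If $d_k$ lies in that interval for $n\le k<m$, with $n\ge n_1$, then (6.1) gives
$$d_m\ge d_n+3\eta(t_m-t_n)-\eta .$$

Suppose $d_n>1/10$ for some $n\ge n_1$. The last inequality shows that the sequence cannot leave the interval downward, and that it exceeds $9/10$ by the first time $t_m-t_n\ge30$. Every later excursion below $9/10$ starts at a value at least $0.89$, and so stays at least $0.88$. Thus
$$d_n(\chi)>1/10,\quad n\ge n_1,\quad t_m-t_n\ge30\quad\Longrightarrow\quad d_m(\chi)\ge3/4. \tag{6.2}$$

Let $\mathcal Z=\{\chi:d_n(\chi)\le1/10\text{ for all }n\ge n_1\}$. This set is closed, contains $1$, and is invariant under $\chi\mapsto\bar\chi$. If $\chi,\chi'\in\mathcal Z$, then $|1-ee'|\le|1-e|+|1-e'|$ gives $d_n(\chi\chi')\le4/10$ for all $n\ge n_1$. By (6.2), $\chi\chi'\in\mathcal Z$. So $\mathcal Z$ is a closed subgroup of $\mathbb T^p$.

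**Step 3: the group is trivial.** Fix $\chi\ne1$. Apply Lemma 5.1(2) to $F=1-e_k^\chi$. Here
$$\rho=2r_kd_k,\qquad A=r_kD_k,\qquad B=-r_k\bar D_k,$$
and $\rho>0$ by (T2). Since $\operatorname{Re}D_k^2\le d_k^2$, the variable $x_k=X/\rho$ satisfies
$$d_{k+1}\ge d_k\,\frac{1+x_k}{1-\varepsilon_k},\qquad\mathbb E(x_k\mid\mathcal F_k)\ge-\varepsilon_kd_k-9\varepsilon_k^2,\qquad\mathbb E(x_k^2\mid\mathcal F_k)\le64\varepsilon_k^2 .$$
Almost surely, both $\sum x_k^2$ and $\sum(x_k-\mathbb E(x_k\mid\mathcal F_k))$ converge. In particular $|x_k|\le1/2$ eventually, and then $\log(1+x_k)\ge x_k-x_k^2$. For a large random $n$ we get, uniformly in $m>n$,
$$\log d_m\ge\log d_n+\sum_{n\le k<m}\varepsilon_k(1-d_k)-O(1).$$
If $d_k\le1/10$ for all large $k$, the right side tends to infinity, which is impossible. So almost surely $\chi\notin\mathcal Z$.

This applies simultaneously to the countably many torsion points $\chi\ne1$. Every nontrivial closed subgroup of $\mathbb T^p$ contains such a point, so $\mathcal Z=\{1\}$.

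The open sets $\{d_n>1/10\}$, $n\ge n_1$, therefore cover $\mathcal K$. Take a finite subcover and apply (6.2). ∎

## 7. Lebesgue spectrum

### 7.1. The general theorem

**Theorem 7.1.** *Let $\lambda$ be gradual, and let $(S,\tau)$ be as in §3. For almost every $\omega$, the special flow over $E_\omega S$ under $\tau$ is ergodic and has countable Lebesgue spectrum on*
$$\mathcal H=\{u_s:s\in Z\}^\perp .$$

We derive the results of the introduction before giving the proof.

### 7.2. Applications

**Lemma 7.2.** *If $\liminf r_n\log n=0$, then $T$ and the special flow have zero entropy.*

This is a standard count; compare the entropy bounds in [DHV, Chapter 4].

*Proof.* Let $\mathcal P$ be a finite partition into intervals. Fix $\eta>0$ and put $\ell=\lceil\eta/r_n\rceil$. Outside a set of measure at most $\ell r_n$, the $\mathcal P$-names of length $\ell$ under $T$ and $T_n$ agree. The map $T_n$ exchanges $O(n)$ intervals, so it has $O(n\ell)$ such names. Hence
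$$h(T,\mathcal P)\le\frac{\log(Cn\ell)}{\ell}+\ell r_n\log|\mathcal P| .$$
Along a subsequence with $r_n\log n\to0$, the right side tends to $\eta\log|\mathcal P|$. Let $\eta\to0$, and use Abramov's formula for the flow. ∎

*Proof of Theorem 1.1.* Take $S=\mathrm{id}$ and $\tau=1$. Then $Z=\mathbb Z$, and the representation of $\mathbb R$ on $\mathcal H$ is induced from the Koopman operator of $E_\omega$ on functions of mean zero. Its spectral type and multiplicity function are the periodic lifts of those of that operator. Apply Theorem 7.1 and Lemma 7.2. ∎

*Proof of Theorem 1.2.* In case (1), $Z=\{0\}$ by hypothesis. In case (2), $Z=\{0\}$ for all but countably many $\beta\in(0,\pi)$ by Lemma 3.1. Apply Theorem 7.1 and Lemma 7.2, and in case (2) use Fubini's theorem in $(\omega,\beta)$. The opposite directions give the inverse flows. ∎

*Proof of Theorem 1.3.* Veech [Ve2] proved that for every irreducible permutation, almost every finite exchange is rigid: some sequence of powers $q\to\infty$ tends to the identity in measure. Lemma 4.3 with $S=\mathrm{id}$ shows that the permutation of $E_{n+1}$ is almost surely irreducible. By Proposition 4.2, $E_{n+1}$ is rigid for almost all lengths and angles.

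Call $(\lambda_0,\dots,\lambda_{n-1})$ *typical* if, for every $m\ge n$ and almost every continuation $(\lambda_n,\dots,\lambda_{m-1})$, the map $E_{m+1}$ is almost surely rigid. The empty sequence is typical. By Fubini's theorem, so is almost every one-term extension of a typical sequence.

Suppose a typical sequence of length $n$ has been chosen. The law of $E_{n+1}$ does not depend on $\lambda_n$. So there is $Q_n$ such that, with probability at least $1-2^{-n}$, some $q\in(n,Q_n]$ satisfies
$$\int|E_{n+1}^qx-x|\,dx<2^{-n}.$$
Choose a typical extension with $Q_nr_{n+1}<2^{-n}$. Then $E_\omega^q=E_{n+1}^q$ outside a set of measure less than $2^{-n}$. By the Borel–Cantelli lemma, almost every $E_\omega$ is rigid. ∎

### 7.3. Proof of Theorem 7.1

Ergodicity is Proposition 6.1. For the spectrum, we first show that $\rho_n\,ds$ approximates $\sigma_f$ in total variation. We then apply this to fixed functions to get absolute continuity, and to functions adapted to the towers to get the multiplicity.

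Fix a compact set $\Sigma\subset\mathbb R\setminus Z$. Let $\mathcal G_{n,k}\in\mathcal F_k$ be the event that $d_j(\chi(s))\ge3/4$ for all $s\in\Sigma$ and $n\le j\le k$. Let $\mathcal G_n=\bigcap_k\mathcal G_{n,k}$. By Proposition 6.2, $\mathbb P(\mathcal G_n)\to1$.

**Proposition 7.3.** *Let $f$ be an $\mathcal F_n$-measurable random unit vector of $L^2(Y)$. Then*
$$\mathbb E\,\|\sigma_f-\rho_n\,ds\|\le2\,\mathbb P(\mathcal G_n^c)+2\,\mathbb E\!\int_{\mathbb R\setminus\Sigma}\rho_n+2\Big(4\,\mathbb E\!\int_\Sigma\alpha_n+402\,\delta_n\Big)^{1/2}.$$

*Proof.* Fix $s\in\Sigma$ and write $b=\rho_n(s)$. If $b=0$, then all later $\rho_k(s)$ and $\alpha_k(s)$ vanish, and we put $\Psi=0$. Otherwise put
$$\Psi(x)=\frac{(b-x)_+^2}{b}\qquad(x\ge0).$$
This function is non-increasing and bounded by $b$. Its derivative is bounded by $2$ in modulus and is $2/b$-Lipschitz.

Let $X$ be given by Lemma 5.1(2) at a stage $k\ge n$. Then $\Psi(\rho_{k+1})\le\Psi(\rho_k+X)$. If $\rho_k\le2b$, Taylor's formula gives
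$$\Psi(\rho_k+X)\le\Psi(\rho_k)+\Psi'(\rho_k)X+X^2/b .$$
If $\rho_k>2b$, then $\Psi(\rho_k+X)$ vanishes unless $|X|>\rho_k/2$, so it is at most $4bX^2/\rho_k^2$. In both cases, Lemma 5.1(2) yields
$$\mathbb E(\Psi(\rho_{k+1})\mid\mathcal F_k)\le\Psi(\rho_k)+2\varepsilon_k\alpha_k+18\varepsilon_k^2\rho_k+256\varepsilon_k^2b .$$

On $\mathcal G_{n,k}$, Lemma 5.1(4) cancels the term of first order. Indeed, $V_k=\Psi(\rho_k)+4\alpha_k\ge0$ satisfies there
$$\mathbb E(V_{k+1}\mid\mathcal F_k)\le V_k+\varepsilon_k^2(146\rho_k+256\rho_n).$$
Multiply by the indicator of $\mathcal G_{n,k}$, iterate, and integrate over $\Sigma$. Every $\rho_k$ has total mass $1$, and $V_n=4\alpha_n$. So for all $m>n$,
$$\mathbb E\Big[\mathbf 1_{\mathcal G_n}\int_\Sigma\Psi(\rho_m)\Big]\le4\,\mathbb E\!\int_\Sigma\alpha_n+402\,\delta_n .$$

Since $\rho_m$ and $\rho_n$ have equal mass, Cauchy–Schwarz gives
$$\|\rho_m-\rho_n\|_1=2\int(\rho_n-\rho_m)_+\le2\int_{\mathbb R\setminus\Sigma}\rho_n+2\Big(\int_\Sigma\Psi(\rho_m)\Big)^{1/2}.$$
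Off $\mathcal G_n$, use the bound $\|\rho_m-\rho_n\|_1\le2$. By Lemma 5.2,
$$\|\sigma_f-\rho_n\,ds\|\le\liminf_m\|\rho_m-\rho_n\|_1 .$$
The inequalities of Fatou and Jensen complete the proof. ∎

**Absolute continuity.** The space $\mathcal H$ does not depend on $\omega$. Fix a unit vector $f\in\mathcal H$. The set $Z$ is discrete, and eigenvalues of an ergodic flow are simple, so $\sigma_f(Z)=0$ almost surely.

Iterate Lemma 5.1(4) from a stage $l<n$, and use $\int\alpha_k\le2$. This gives
$$\mathbb E\int_\Sigma\alpha_n\le2\,\mathbb P(\mathcal G_l^c)+2e^{-(t_n-t_l)/2}+32\,\delta_l .$$
Letting $n\to\infty$ and then $l\to\infty$ shows that $\mathbb E\int_\Sigma\alpha_n\to0$. By Proposition 7.3 and weak convergence,
$$\limsup_n\mathbb E\,\|\sigma_f-\rho_n\,ds\|\le2\,\mathbb E\,\sigma_f(\mathbb R\setminus\operatorname{int}\Sigma).$$
The right side tends to $0$ as $\Sigma$ exhausts $\mathbb R\setminus Z$. The mass of the singular part of $\sigma_f$ is at most $\|\sigma_f-\rho_n\,ds\|$ for every $n$, so it vanishes almost surely. Applying this to a countable dense set of unit vectors, we find that the spectrum on $\mathcal H$ is almost surely absolutely continuous.

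**Multiplicity.** Fix $N\ge1$. Let $h=\min h_i$ and $\psi=h^{-1/2}\mathbf 1_{[0,h)}$. Then $\int|\hat\psi|^2=1$, and $\hat\psi\ne0$ almost everywhere.

At stage $n$, choose an interval $I\subset J_n$ on which $\tau_n$ is constant, in an $\mathcal F_n$-measurable way. Let $w_1,\dots,w_N$ be the first $N$ nonconstant exponentials on $I$, normalized in $L^2$ and extended by zero. Define
$$f_j^{(n)}(x,t)=w_j(\Phi_n'x)\,\psi(t)\quad\text{for }x\in\Omega_n,$$
and $f_j^{(n)}=0$ elsewhere. These functions are orthonormal and lie in $\mathcal H$.

For a unit vector $f=\sum c_jf^{(n)}_j$, we have $F_n(y,s)=\hat\psi(s)\sum c_jw_j(y)$. Hence $\rho_n=|\hat\psi|^2$. Also $\alpha_n=0$, because each $w_j$ has mean zero and the phase is constant on $I$. Proposition 7.3, with $\Sigma$ exhausting $\mathbb R\setminus Z$, gives
$$\mathbb E\,\big\|\sigma_f-|\hat\psi|^2ds\big\|\to0\qquad(n\to\infty)$$
for each fixed choice of the coefficients $c_j$.

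By polarization, the $N\times N$ matrix of densities of the cross-spectral measures of the $f_j^{(n)}$ converges to $|\hat\psi|^2\,\mathrm{Id}$ in $L^1(\mathbb P\times ds)$. Along a subsequence it converges for almost every $(\omega,s)$. So almost surely, for Lebesgue almost every $s$, one of these matrices is nonsingular at $s$, and the spectral multiplicity at $s$ is at least $N$.

Since $N$ is arbitrary, the spectrum on $\mathcal H$ is countable Lebesgue. ∎
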